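\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\oo}{{\cal O}}
\newcommand{\X}{{\cal X}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\one}{{\bf 1}}
\newcommand{\DM}{{\rm DM}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Refined motivic integral of a Calabi--Yau complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K=k((t))$, where $k$ is a perfect field. Let $X$ be a smooth projective $K$-variety of dimension $d$ with a nowhere vanishing $d$-form $\omega$. Its motivic integral is
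\begin{equation}\label{int}
\int_X|\omega|=\sum_\alpha\,[U_\alpha]\,\LL^{-d-\ord_\alpha\omega},
\end{equation}
where the $U_\alpha$ are the components of the special fibre of a weak N\'eron model of $X$, and $\LL$ is the class of the affine line. By the theorem of Loeser and Sebag \cite{LS} this element of the localized Grothendieck ring of varieties does not depend on the model.

In \cite{Dr} Drinfeld refined the motivic integral from an element of a group to an object of a category. He did so when the domain of integration is the intersection of a smooth {\em affine} variety with a polydisk. His construction uses the formal loop space of an affine variety, and it leaves open the problem of refining (\ref{int}) for projective $X$, that is, for degenerations of Calabi--Yau varieties.

For K3 surfaces the class (\ref{int}) was computed in \cite{SV}. In \cite{CMI} integration over arc spaces of varieties over $k$ is lifted to the level of spectra. In \cite{BFLN} every suitable resolution of a function is shown to give a spectral sequence converging to the cohomology of a contact locus. This is a local counterpart of what one wants for $X$.

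Here we solve the problem for all smooth Calabi--Yau complete intersections in projective space. The obvious candidate, an object of Drinfeld's type attached to a projective model of $X$, depends on the model. We show that it is the fibre of an operator $q$ on a larger object, and that this larger object becomes independent of the model once $q$ is inverted. The result is a motive $I(X,\omega)$ whose cohomology groups are finite-dimensional over the field of Laurent series in $q$. Their Euler characteristic is that of (\ref{int}). Their dimensions give lower bounds for the cohomology of weak N\'eron models, and these bounds see classes which cancel in (\ref{int}). Calabi--Yau varieties which are not complete intersections are not covered, and for them the problem stays open.

The use of multiplication by $t$ as a Novikov variable is taken from the algebraic models of Floer theory for constant varieties, see \cite{Gi}, \cite{Ir}, \cite{AK}. Dimensions of lattices are counted as in \cite{Ka}.

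In section \ref{mot} we list the facts about motives that we need.

In section \ref{com} we introduce a family of mutually commensurable subsets of $K^{n+1}$, which includes the lattices.

In section \ref{cons} we attach a motive to each pair of such subsets and define $I(X,\omega)$ (theorem \ref{main}).

In section \ref{ner} we express $I(X,\omega)$ through the components of a weak N\'eron model (theorem \ref{neron}).

In section \ref{mor} we derive the numerical consequences (theorem \ref{morse}) and work out two examples.

\section{Motives with compact support}\label{mot}

Let $p$ be the characteristic exponent of $k$. All $k$-schemes below are separated and of finite type, and subschemes carry the reduced structure. We use the categories of motives $\DM_{\rm cdh}(Y,\ZZ[1/p])$ with their six operations, see \cite{CD1}, \cite{CD2}. By $\DM$ we denote the triangulated category of constructible motives over $k$. Put $A\tw r=A(r)[2r]$. For $\pi:Y\to\Spec k$ put
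$$
C(Y)=\pi_!\one_Y\in\DM .
$$
The realizations of $C(Y)$ compute the cohomology of $Y$ with compact support. The rule $[Y]\mapsto[C(Y)]$ sends $\LL$ to $[\one\tw{-1}]$, and by means of it we regard (\ref{int}) as an element of $K_0(\DM)$.

We call a morphism an {\em affine fibration of rank $r$} if, Zariski locally on the base, it is a composition of torsors under vector bundles of total rank $r$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] For a closed subset $Z\subset Y$ there is a functorial distinguished triangle
$$
C(Y\setminus Z)\to C(Y)\to C(Z)\to C(Y\setminus Z)[1].
$$
\item[(M2)] For an affine fibration $Y'\to Y$ of rank $r$ the trace map $C(Y')\tw r\to C(Y)$ is an isomorphism.
\item[(M3)] Let $E$ be a vector bundle of rank $r$ on $Y$ with zero section $i$. Let $s$ be a section of $E$ with zero locus $Y_s$. We pull back the Thom class $i_*\one_Y\to\one_E\tw r$ along $s$ and apply $\pi_!$. This gives the {\em Gysin map}
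$$
C(Y_s)\to C(Y)\tw r .
$$
It is an isomorphism if $Y$ is an affine space over a field, $E$ is trivial, and $s$ is a surjective affine linear map.
\item[(M4)] A morphism of constructible motives over $Y$ is an isomorphism if its restriction to every point of $Y$ is an isomorphism.
\end{enumerate}

Trace maps and Gysin maps are transitive, commute with each other, and commute with base change. Both come from morphisms of motives over $Y$, so they are compatible with the triangles (M1).

\section{Commensurability}\label{com}

Put $\oo=k[[t]]$, and let $v$ be the $t$-adic valuation. From now on $X\subset\PP^n_K$ is a smooth complete intersection of dimension $d=n-c\ge1$. It is given by forms $f_1,\dots,f_c$ of degrees $d_i\ge2$, and
\begin{equation}\label{cy}
d_1+\dots+d_c=n+1 .
\end{equation}
We regard $f=(f_1,\dots,f_c)$ as a map from $V=K^{n+1}$ to $W=K^c$. Let $\widetilde X=f^{-1}(0)\setminus\{0\}$ be the punctured cone. It carries the form
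$$
\widetilde\omega=\frac{dx_0\wedge\dots\wedge dx_n}{df_1\wedge\dots\wedge df_c},
$$
which is $\Gm$-invariant by (\ref{cy}). Hence $\widetilde\omega=\frac{d\lambda}{\lambda}\wedge\omega$, where $\lambda$ is a local fibre coordinate of $\widetilde X\to X$ and $\omega$ is a nowhere vanishing $d$-form on $X$. Any other such form is a constant multiple of $\omega$, and is obtained by rescaling $f_1$.

A {\em lattice} in $V$ or $W$ is a finitely generated $\oo$-submodule which spans the space. The space $W$ is graded by the degrees $d_i$, and all lattices in $W$ are assumed to be graded. Put $\Lambda=\oo^{n+1}$. Let $\delta_V$ be the function on lattices of $V$ determined by
$$
\delta_V(\Lambda)=0,\qquad \delta_V(M)-\delta_V(M')=\dim_k M/M'\quad\mbox{for } M'\subset M .
$$
It is a dimension theory in the sense of \cite{Ka}. We define $\delta_W$ in the same way, with $\delta_W(\oo^c)=0$.

For a field $F\supset k$ we call the elements of $F((t))^{n+1}$ the $F$-points of $V$. Inclusions between subsets of $V$ or $W$ are meant for $F$-points for all $F$. We keep the same letter for a lattice and for its extension to $F[[t]]$.

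\begin{defin}
A body is a subset of the form
$$
D=\{x\in V\;:\;v(a_j(x))\ge0\ \mbox{ for all } j\},
$$
where the $a_j$ are finitely many forms of positive degrees over $K$ without a common zero in $\PP^n_K$.
\end{defin}

Every lattice is a body. If $D$ and $D'$ are bodies, then so are $D\cap D'$ and $tD$, and $tD\subset D$.

\begin{lemma}\label{body}
A body $D$ contains a lattice, is contained in a lattice, and is stable under translation by some lattice. In particular, for any two bodies $D,D'$ we have $t^rD\subset D'$ for large $r$.
\end{lemma}

\proof By the Nullstellensatz $x_i^N=\sum_j g_{ij}a_j$ with forms $g_{ij}$ of degree less than $N$. Let $x\in D$, and let $x_i$ be a coordinate of least valuation. If this valuation is negative, then $Nv(x_i)\ge(N-1)v(x_i)-{\rm const}$. So $D$ lies in a lattice. On this lattice $v(a_j(x+h)-a_j(x))\ge0$ for all $h$ from a sufficiently small lattice. Thus $D$ is stable under the small lattice, and contains it because $0\in D$. \qed

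\begin{lemma}\label{const}
Let $D'\subset D$ be bodies. There is an integer $b\ge1$ such that $D$ and $D'$ are stable under translation by $t^b\Lambda$, and every point $x\in D\setminus D'$ has the following properties.
\begin{enumerate}
\item If $a\ge0$ and $h\in t^a\Lambda$, then $f(x+h)-f(x)-df_x(h)\in t^{2a-b}\oo^c$.
\item If $f(x)\in t^b\oo^c$, then $df_x(\Lambda)\supset t^b\oo^c$.
\item If $f(x)\in t^m\oo^c$ with $m>3b$, then $x+t^{m-b}\Lambda$ contains a point of $\widetilde X$.
\end{enumerate}
\end{lemma}

\proof Item 1 is Taylor's formula, since $D$ lies in a lattice.

As $X$ is smooth, the $f_i$ and the $c\times c$ minors of $df$ have no common zero in $\PP^n_K$. So the ideal they generate contains a power of each coordinate. The point $x$ lies inside one fixed lattice and outside another. Hence one of these forms has valuation at $x$ not exceeding a fixed constant. If $b$ is large and $f(x)\in t^b\oo^c$, then this form is a minor, and Cramer's rule gives item 2.

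For item 3 choose $h\in t^{m-b}\Lambda$ with $df_x(h)=-f(x)$. Then $x+h\in D\setminus D'$ and $f(x+h)\in t^{2m-3b}\oo^c\subset t^{m+1}\oo^c$. We repeat this step and pass to the limit. \qed

\section{Construction of the integral}\label{cons}

Let $D'\subset D$ be bodies. A pair of lattices $M\subset V$, $L\subset W$ is called {\em admissible} if $D$ and $D'$ are stable under translation by $M$, and $f(x)\bmod L$ depends only on $x\bmod M$ for $x\in D$. For a given $L$ this holds for all small $M$. For an admissible pair put
$$
Z(D,D';M,L)=\{x\in(D\setminus D')/M\;:\;f(x)\in L\}\,/\,\Gm .
$$
Here $\Gm$ is the group of constant scalars. This is a locally closed subscheme of a finite-dimensional projective subspace of $\PP(V/M)$, the space of $k$-lines in $V/M$. Put
\begin{equation}\label{norm}
R(D,D';M,L)=C\bigl(Z(D,D';M,L)\bigr)\tw{\delta_W(L)-\delta_V(M)-1}.
\end{equation}

If $M'\subset M$, then $Z(D,D';M',L)\to Z(D,D';M,L)$ is a torsor under the bundle $\oo(1)\otimes_k M/M'$. So (M2) gives an isomorphism
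$$
R(D,D';M',L)\stackrel{\sim}{\longrightarrow}R(D,D';M,L).
$$
Let $L'\subset L$, and let $(M,L')$ be admissible. Then $f\bmod L'$ is a section of the bundle $\bigoplus_e\oo(e)\otimes_k(L/L')_e$ on $Z(D,D';M,L)$, where $e$ runs over the degrees of $W$. Its zero locus is $Z(D,D';M,L')$. So (M3) gives a morphism
\begin{equation}\label{gys}
R(D,D';M,L')\longrightarrow R(D,D';M,L).
\end{equation}
These two kinds of maps make the objects (\ref{norm}) a projective system indexed by the admissible pairs.

The next proposition is a motivic form of a classical fact: for a smooth $p$-adic complete intersection, the normalized number of solutions modulo $p^m$ is constant for large $m$.

\begin{prop}\label{stab}
The system (\ref{norm}) has a cofinal subsystem in which all transition maps are isomorphisms.
\end{prop}

\proof Take $b$ from lemma \ref{const}. It suffices to show that (\ref{gys}) is an isomorphism for $L=t^m\oo^c$, $L'=t^{m+1}\oo^c$ and $m>3b$. Put $a=m-b$, so that $a\ge b$ and $2a-b\ge m+1$. We may assume that $M\subset t^a\Lambda$.

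Since $t^a\Lambda\subset D'$, there is a projection
$$
g:Z(D,D';M,L)\to\PP(V/t^a\Lambda).
$$
The map (\ref{gys}) comes from a morphism of motives on the source of $g$. We claim that this morphism becomes an isomorphism after applying $g_!$. By (M4) and base change, it is enough to show that the Gysin map is an isomorphism on each fibre of $g$.

Take a point of the target with residue field $F$, and represent it by an $F$-point $x$ of $V$. If $x\notin D\setminus D'$, then the fibre is empty. Otherwise, by item 1 of lemma \ref{const}, the fibre is
$$
\{h\in t^a\Lambda/M\;:\;f(x)+df_x(h)\in L\},
$$
and the section on it is $h\mapsto f(x)+df_x(h)\bmod L'$. So the fibre is an affine linear space over $F$, and the section is affine linear. If the fibre is not empty, it has an $F$-point, and we may change $x$ so that $f(x)\in L$. Then $df_x(t^a\Lambda)\supset t^{a+b}\oo^c=L$ by item 2. Hence the section is surjective, and (M3) applies. \qed

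\begin{defin}
The motive $R(D,D')\in\DM$ is the limit of the system (\ref{norm}).
\end{defin}

Let $D''\subset D'\subset D$ be bodies. Then $Z(D',D'';M,L)$ is closed in $Z(D,D'';M,L)$, with complement $Z(D,D';M,L)$. Therefore (M1) gives a distinguished triangle
\begin{equation}\label{tri}
R(D,D')\to R(D,D'')\to R(D',D'')\to R(D,D')[1],
\end{equation}
which is functorial with respect to shrinking the bodies.

\begin{prop}\label{shift}
Multiplication by $t$ induces isomorphisms $R(tD,tD')\simeq R(D,D')$ compatible with the triangles (\ref{tri}).
\end{prop}

\proof Let $\tau={\rm diag}(t^{d_1},\dots,t^{d_c})$, so that $f(tx)=\tau f(x)$. Multiplication by $t$ identifies $Z(D,D';M,L)$ with $Z(tD,tD';tM,\tau L)$. It respects the torsors and the sections used above. The twist in (\ref{norm}) changes by
$$
\bigl(\delta_W(\tau L)-\delta_W(L)\bigr)-\bigl(\delta_V(tM)-\delta_V(M)\bigr)=-\sum_i d_i+(n+1),
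$$
and this is zero by (\ref{cy}). \qed

For a body $D$ consider the ind-object of $\DM$
$$
R(D)=\mbox{``}\varinjlim_{D'\subset D}\mbox{''}\,R(D,D'),
$$
where $D'$ shrinks and the transition maps are the first arrows in (\ref{tri}). For $D_1\subset D$ the second arrows in (\ref{tri}) give a restriction map $R(D)\to R(D_1)$. We define the operator $q$ as the composition
$$
q:\ R(D)\longrightarrow R(tD)\simeq R(D).
$$
By proposition \ref{shift} the restriction maps commute with $q$, and $q^r$ is the composition $R(D)\to R(t^rD)\simeq R(D)$. The triangles (\ref{tri}) with $D'=tD$ form an inductive system
\begin{equation}\label{fib}
R(D,tD)\longrightarrow R(D)\stackrel{q}{\longrightarrow}R(D)\longrightarrow R(D,tD)[1].
\end{equation}
We therefore call $R(D,tD)$ the {\em fibre of $q$}.

\begin{defin}
The objects of the category $\DM((q))$ are the pairs formed by an ind-object of $\DM$ and an endomorphism $q$ of it. The morphisms are obtained from the $\ZZ[q]$-module of morphisms commuting with $q$ by inverting $q$.
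\end{defin}

\begin{Th}\label{main}
The objects $(R(D),q)$ for all bodies $D$ are canonically isomorphic in $\DM((q))$. Denote this object by $I(X,\omega)$. Up to isomorphism it depends only on the variety $X$, the bundle $\oo_X(1)$, and the form $\omega$ modulo $\oo^*$. If $d\ge3$, it depends only on $X$ and on $\omega$ modulo $\oo^*$.
\end{Th}

\proof Let $D_1\subset D$. By lemma \ref{body} we have $t^rD\subset D_1$ for some $r$. Consider the maps
$$
R(D)\to R(D_1),\qquad R(D_1)\to R(t^rD)\simeq R(D).
$$
Both of their compositions equal $q^r$. So all restriction maps are invertible in $\DM((q))$. They are transitive, and an intersection of two bodies is a body. This proves the first assertion.

We have $V=H^0(X,\oo_X(1))^*$, so it remains to vary the basis of $V$ and the equations. A linear change of coordinates in $V$, or a graded linear change in $W$, preserves the system of schemes $Z$. It changes $\delta_W-\delta_V$ by a constant, and it multiplies $\omega$ by a scalar whose valuation is the same constant.

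Up to such changes, two minimal systems of equations of $X$ are related by $f'(x)=A(x)f(x)$. Here $A(x)$ is a unipotent matrix, whose off-diagonal entries $A_{ij}$ are forms of degree $d_i-d_j$ and vanish unless $d_i>d_j$. This substitution does not change $\omega$.

Consider the lattices $L$ which are stable under $A(x)$ for all $x\in D$. They are cofinal, since they include $\bigoplus_i t^{m-Bd_i}\oo$ for all $m$ and a fixed large $B$. For such $L$ and small $M$, the schemes $Z$ built from $f$ and from $f'$ coincide. For two such lattices $L'\subset L$, the matrix $A(x)$ defines an automorphism of the bundle $\bigoplus_e\oo(e)\otimes(L/L')_e$ which takes $f$ to $f'$. So the Gysin maps coincide as well. This identification commutes with $q$, because $A(tx)=\tau A(x)\tau^{-1}$.

Finally, if $d\ge3$, then $\oo_X(1)$ is the ample generator of ${\rm Pic}\,X$ by the Grothendieck--Lefschetz theorem. \qed

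\section{Weak N\'eron models}\label{ner}

\begin{defin}\label{model}
A model of $X$ is a flat projective $\oo$-scheme $\X$ with generic fibre $X$, which has an ample line bundle restricting to a power of $\oo_X(1)$. A model is called a smoothening if all its $\bar k[[t]]$-points lie in the locus where $\X$ is smooth over $\oo$.
\end{defin}

For $d\ge3$ the condition on the line bundle holds automatically. The smooth locus of a smoothening is a weak N\'eron model of $X$. Every regular model is a smoothening. Every model can be turned into a smoothening by blowing up centres in the special fibre \cite[\S\S 3.1, 3.6]{BLR}.

Fix a smoothening $\X$, and let $U_\alpha$ be the connected components of the special fibre of its smooth locus. Choose a very ample bundle on $\X$ extending $\oo_X(\nu)$ for some $\nu\ge1$, and sections of it which embed $\X$ into a projective space over $\oo$. Since $X$ is projectively normal, these sections are restrictions of forms $a_j$ of degree $\nu$ on $V$. We add to the list the forms $t^Bx_i^\nu$ with large $B$. Then the $a_j$ have no common zero in $\PP^n_K$. Put
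$$
\varphi(x)=\min_j v(a_j(x)),\qquad D_s=\{x\in V:\varphi(x)\ge s\}\quad(s\in\ZZ).
$$
The $D_s$ are bodies, and $tD_s=D_{s+\nu}$. An ample divisor is used in a similar way to order the strata in \cite{BFLN}.

Every point of $U_\alpha$ has an affine neighbourhood $U\subset\X$ with the following properties:
\begin{enumerate}
\item $U$ is \'etale over $\Aff^d_\oo$, and its special fibre $U_0$ lies in $U_\alpha$;
\item $U=\{G\ne0\}$, where $G$ is a homogeneous polynomial over $\oo$ in the $a_j$ which is divisible by one of them, say by $a_0$;
\item the projection $\widetilde X\to X$ has a section $\sigma$ over the generic fibre $U_K$.
\end{enumerate}
The last property can be achieved because $\oo_X(1)$ extends to a line bundle on the smooth locus of $\X$. We call such a $U$ a {\em chart}.

The scheme $U$ is regular and $U_0$ is irreducible. So every invertible function on $U_K$ is a power of $t$ times a unit on $U$. We apply this to $a_0\circ\sigma$, and note that the functions $a_j/a_0$ are regular on $U$. It follows that $\varphi\circ\sigma$ is constant on $U(\bar k[[t]])$. Modulo $\nu$ this constant does not depend on $\sigma$ or on the chart. We denote it by $s_\alpha\in\ZZ/\nu$.

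We need Newton's method with coefficients in a ring. For a $k$-algebra $S$ put $\Lambda_S=S[[t]]^{n+1}$.

\begin{lemma}\label{newton}
Let $G$ be a polynomial on $V$, let $\Psi:V\setminus\{G=0\}\to\Aff^{n+1}_K$ be a morphism, and let $b\ge0$. There is a number $b'$ with the following property. Let $S$ be a $k$-algebra and $x\in S((t))^{n+1}$. Suppose that $G(x)$ and $\det d\Psi_x$ are invertible in $S((t))$, and that $x$ and these two inverses have poles of order at most $b$. Then for every $m\ge4b'$:
\begin{enumerate}
\item for any $w\in t^m\Lambda_S$ there is $h\in t^{m-b'}\Lambda_S$ with $\Psi(x+h)=\Psi(x)+w$;
\item for $h\in t^{b'}\Lambda_S$ we have $\Psi(x+h)\equiv\Psi(x)\bmod t^m$ if and only if $d\Psi_x(h)\equiv0\bmod t^m$.
\end{enumerate}
\end{lemma}

\proof Put $A=d\Psi_x$. The poles of $A$ and $A^{-1}$ have bounded order. The Taylor expansion has the form
$$
\Psi(x+h)=\Psi(x)+A(h+Q(h)),
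$$
where $Q$ has only terms of degrees $i\ge2$, and the coefficients in degree $i$ have poles of order at most ${\rm const}\cdot i$.

So we can choose $b'$, larger than the pole orders of $A^{\pm1}$, such that $Q$ is a $t$-adic contraction of $t^{b'}\Lambda_S$ and $Q(t^a\Lambda_S)\subset t^{2a-b'}\Lambda_S$ for $a\ge b'$. Then $h\mapsto h+Q(h)$ is a bijection of $t^a\Lambda_S$ for each $a\ge b'$. Solving $h+Q(h)=A^{-1}w$ gives item 1. Each of the two congruences in item 2 forces $h\in t^{m-b'}\Lambda_S$, and then $AQ(h)\in t^{2m-4b'}\Lambda_S\subset t^m\Lambda_S$. \qed

The following proposition is a variant of the fibration lemma behind the change of variables formula, compare \cite{DL}, \cite{ELM}. We need the fibration over the whole of $U_\alpha$, not only over the pieces of a partition.

\begin{prop}\label{layer}
For every $s\in\ZZ$ there is an isomorphism
$$
R(D_s,D_{s+1})\simeq\bigoplus_{\alpha\,:\ s_\alpha\equiv s\ ({\rm mod}\ \nu)}C(U_\alpha)\tw{d+\ord_\alpha\omega}.
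$$
\end{prop}

\proof Let $Z=Z(D_s,D_{s+1};M,L)$ with $L=t^\mu\oo^c$. We take $\mu$ large, then an integer $m\ge\mu$, and then $M$ small. Two points are called {\em close} if they are congruent modulo $t^{\mu-{\rm const}}$, where the constant does not depend on $\mu$ or on the points. All $k$-schemes are reduced, so identities between morphisms may be checked on $\bar k$-points.

{\em Step 1: the projection.} The formula $x\mapsto(t^{-s}a_j(x)\bmod t)_j$ defines a morphism $\rho$ from $Z$ to a projective space over $k$. By item 3 of lemma \ref{const}, a point $x$ of $Z$ is close to a point $x^*$ of $\widetilde X$. Then $\varphi(x^*)=s$, and $\rho(x)$ is the reduction of the $\bar k[[t]]$-point of $\X$ defined by $x^*$. Since $\X$ is a smoothening, $\rho$ maps $Z$ to the union of the $U_\alpha$ with $s_\alpha\equiv s$.

We shall show that over such a $U_\alpha$ the map $\rho$ is an affine fibration of rank
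\begin{equation}\label{rank}
\delta_W(L)-\delta_V(M)-1-d-\ord_\alpha\omega .
\end{equation}
By (M2) and (\ref{norm}) this proves the proposition. Finitely many charts cover $U_\alpha$, so we may work over one chart $U$.

{\em Step 2: coordinates.} Multiplying $\sigma$ by a power of $t$, we may assume that $\varphi\circ\sigma=s$. Let $Y=U\times\Gm$, with special fibre $Y_0$. The map $\iota(u,\lambda)=\lambda\sigma(u)$ identifies $Y_K$ with the closed subvariety $\widetilde X\cap\{G\ne0\}$ of the affine variety $V\setminus\{G=0\}$. So functions on $Y$ extend to $V\setminus\{G=0\}$.

Choose \'etale coordinates $z=(z_0,\dots,z_d)$ on $Y$, extend them, and put $\Psi=(z,f)$. Along $Y_K$ we have
$$
dz_0\wedge\dots\wedge dz_d=\pm\det d\Psi\cdot\widetilde\omega .
$$
Hence $\det d\Psi$ restricts to $t^{-\ord_\alpha\omega}$ times a unit on $Y$. Thus lemma \ref{newton} applies, with one and the same $b'$, at all points $\iota(y)$ with $y\in Y(S[[t]])$ and at all points close to them.

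Let $T\subset V/M$ be the $\Gm$-torsor over $\rho^{-1}(U_0)$. By step 1, $T$ consists of the points $x$ such that $f(x)\in L$ and $x$ is close to $\iota(y)$ for some $y\in Y(\bar k[[t]])$. The valuation of $G$ is constant on $T$. So the extension of a function on $Y$ takes on $T$ a value which is a Laurent series with regular coefficients. By closeness this series has no pole, and its constant term is the value of the function at $y\bmod t$. Therefore $x\mapsto y\bmod t$ is a well-defined $\Gm$-equivariant morphism $T\to Y_0$.

Let $J$ be the scheme of points of $Y$ modulo $t^m$. As $z$ is \'etale, such a point is the same as a point of $Y_0$ together with a lift of its coordinates $z$ modulo $t^m$. Put
$$
P=J\times(L/t^m\oo^c)=\Spec S .
$$
This is the product of $Y_0$ and an affine space of dimension $(d+1)(m-1)+\delta_W(L)+cm$. We have a morphism over $Y_0$
$$
\pi:T\to P,\qquad x\mapsto(y\bmod t,\ \Psi(x)\bmod t^m).
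$$

{\em Step 3: $\pi$ is a vector bundle.} Since $Y$ is smooth, the universal point of $P$ lifts to a pair $(y,w)$ with $y\in Y(S[[t]])$ and $w\in t^\mu S[[t]]^c$. By item 1 of lemma \ref{newton} there is $\xi\in S((t))^{n+1}$, close to $\iota(y)$, with $\Psi(\xi)=(z(y),w)$. It defines a section of $\pi$.

Suppose that $x$ and $x'$ lie in the same fibre of $\pi$, and are close to $\iota(y_1)$ and $\iota(y_2)$. Then $y_1$ and $y_2$ have the same reduction and close coordinates $z$. So they are close, because $z$ is \'etale. Hence $x-x'\in t^{b'}\Lambda$. By item 2 of lemma \ref{newton}, the fibres of $\pi$ are exactly the cosets
$$
\xi+(d\Psi_\xi)^{-1}(t^m\Lambda)/M .
$$
The spaces $(d\Psi_\xi)^{-1}(t^m\Lambda)/M$ are the fibrewise kernels of the map of finite free $S$-modules induced by $d\Psi_\xi$. They all have the same dimension
$$
-(n+1)m-\ord_\alpha\omega-\delta_V(M).
$$
As $S$ is reduced, they form a vector bundle $E$ on $P$. The morphisms $h\mapsto\xi+h$ and $x\mapsto(\pi(x),\,x-\xi(\pi(x)))$ are mutually inverse, so $T\simeq E$.

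Thus $T\to Y_0$ is an affine fibration. We add the two dimensions found above and use $n+1=(d+1)+c$; the sum is (\ref{rank}). Finally, $\rho^{-1}(U_0)$ is isomorphic over $U_0$ to the part of $T$ lying over $U_0\times\{1\}\subset Y_0$. \qed

\begin{Th}\label{neron}
For every smoothening $\X$ of $X$, the object $I(X,\omega)$ has a representative $(R(D),q)$ in which the fibre of $q$ is an iterated extension of the motives
$$
C(U_\alpha)\tw{d+\ord_\alpha\omega},
$$
each $\alpha$ occurring once. For every body $D$, the class of the fibre of $q$ on $R(D)$ equals $\int_X|\omega|$ in $K_0(\DM)$.
\end{Th}

\proof Take $D=D_0$. We apply (\ref{tri}) to the chain $D_0\supset D_1\supset\dots\supset D_\nu=tD_0$ and use proposition \ref{layer}. This gives the first assertion, and also the second one for $D_0$.

For any bodies $D'\subset D$, the triangles (\ref{tri}) give
$$
[R(D,tD)]+[R(tD,tD')]=[R(D,tD')]=[R(D,D')]+[R(D',tD')].
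$$
By proposition \ref{shift} we get $[R(D,tD)]=[R(D',tD')]$. So this class is the same for all bodies. \qed

\section{Morse inequalities}\label{mor}

Let $E$ be a field. By a {\em cohomology theory} we mean a homological functor $H$ from $\DM$ to finite-dimensional $E$-vector spaces such that, for each $A$, the spaces $H^i(A)=H(A[i])$ vanish for almost all $i$. Examples are $\ell$-adic cohomology and, for $k={\mathbb C}$, the graded pieces of the weight and Hodge filtrations. Put
$$
P_A(z)=\sum_i\dim H^i(A)\,z^i .
$$
We extend $H$ to ind-objects by inductive limits, and define
$$
H_i(X,\omega)={\rm Hom}_E\bigl(H^i(R(D)),E\bigr)[q^{-1}].
$$
By theorem \ref{main} this space does not depend on $D$.

\begin{Th}\label{morse}
Each $H_i(X,\omega)$ is a vector space of finite dimension $b_i$ over $E((q))$, and almost all $b_i$ vanish. For every smoothening $\X$ of $X$ we have
\begin{equation}\label{ineq}
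\sum_\alpha P_{C(U_\alpha)\tw{d+\ord_\alpha\omega}}(z)=\sum_i b_iz^i+(1+z)\,Q_\X(z),
\end{equation}
where $Q_\X$ is a Laurent polynomial with non-negative integer coefficients. In particular, $\sum_i(-1)^ib_i$ is the Euler characteristic of $\int_X|\omega|$ with respect to $H$.
\end{Th}

\proof The operator $q^N$ vanishes on the image of $R(D,t^ND)$ in $R(D)$. So $q$ is locally nilpotent on $H^i(R(D))$. From (\ref{fib}) we get a long exact sequence
$$
\dots\to H^i(R(D,tD))\to H^i(R(D))\stackrel{q}{\to}H^i(R(D))\to H^{i+1}(R(D,tD))\to\dots
$$
Thus the kernel of $q$ is finite-dimensional, and it is zero for almost all $i$. Hence $H^i(R(D))$ embeds in a finite sum of copies of $E((q))/E[[q]]$, and its dual is a finitely generated $E[[q]]$-module.

This module has rank $b_i$. Let $e_i$ be the number of its cyclic torsion summands. The long exact sequence gives
$$
\dim H^i(R(D,tD))=b_i+e_i+e_{i-1}.
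$$
So $P_{R(D,tD)}$ has the form of the right hand side of (\ref{ineq}).

For any distinguished triangle $A'\to A\to A''\to A'[1]$, the polynomial $P_{A'}+P_{A''}-P_A$ is $1+z$ times a polynomial with non-negative coefficients. Now (\ref{ineq}) follows from theorem \ref{neron}. The last assertion is the case $z=-1$. \qed

The first example shows that the fibre of $q$ does depend on the model.

\begin{ex}{\em
Let $k$ be algebraically closed, and let $f$ be a cubic form over $\oo$ in $x_0,x_1,x_2$ with smooth reduction $X_0$. Suppose that the line $x_0=0$ meets $X_0$ in a set $\Sigma$ of three distinct points. Put $\Lambda'=t\oo\oplus\oo\oplus\oo$, so that $t\Lambda\subset\Lambda'\subset\Lambda$.

For the smooth model we have $D_0=\Lambda$. We restrict the affine fibration $\rho$ of proposition \ref{layer} to $X_0$, to $\Sigma$ and to $X_0\setminus\Sigma$. This gives
$$
R(\Lambda,t\Lambda)=C(X_0)\tw1,\quad R(\Lambda',t\Lambda)=C(\Sigma)\tw1,\quad R(\Lambda,\Lambda')=C(X_0\setminus\Sigma)\tw1 .
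$$
By proposition \ref{shift}, the triangle (\ref{tri}) for $t\Lambda'\subset t\Lambda\subset\Lambda'$ reads
$$
C(\Sigma)\to R(\Lambda',t\Lambda')\tw{-1}\to C(X_0\setminus\Sigma)\to C(\Sigma)[1].
$$
Here the two pieces of $X_0$ are glued in the order opposite to (M1). In $\ell$-adic cohomology the connecting map is zero for reasons of degree. So $R(\Lambda',t\Lambda')\tw{-1}$ has Betti numbers $3,4,1$, while $R(\Lambda,t\Lambda)\tw{-1}$ has Betti numbers $1,2,1$.
}\end{ex}

The second example shows that $I(X,\omega)$ retains classes which cancel in the motivic integral.

\begin{ex}{\em
Let $k={\mathbb C}$ and $A=x_1x_2x_3x_4x_5$. Let $B(x_1,\dots,x_5)$ be a general sextic form among those whose restriction to $x_1=0$ is singular at $(0:1:1:1:1)$. By Bertini's theorem the hypersurface $B=0$ in $\PP^4$ is smooth, and this point is its only point of tangency with a coordinate hyperplane. Therefore the sextic fourfold
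$$
X_0=\{x_0A+B=0\}\subset\PP^5
$$
has exactly two singular points: the point $o=(1:0:\dots:0)$, and one point over the point of tangency.

Let $f=x_0A+B+tB'$, where the sextic form $B'(x_0,\dots,x_5)$ does not vanish at these two points. Then $f=0$ is a regular model of a smooth sextic $X$. The smooth locus $U$ of $X_0$ is its only component $U_\alpha$, and $\omega$ has order zero along it.

Take for $H(N)$ the weight zero part of the Betti cohomology of $N\tw{-4}$. The projection from $o$ shows that $X_0\setminus\{o\}$ is the union of the open torus $\{A\ne0\}\simeq\Gm^4$ and of a line bundle over $\{A=B=0\}$. The cohomology with compact support of the line bundle has weights at least $2$. The torus contributes one class of weight zero, in degree $4$. Removing the second singular point adds one class of weight zero in degree $1$.

So the left hand side of (\ref{ineq}) is $z+z^4$. This forces $Q_\X=0$, and hence $b_1=b_4=1$. Thus $\int_X|\omega|$ has Euler characteristic zero with respect to $H$. Nevertheless, by theorem \ref{morse}, for {\em every} regular projective model of $X$ the motive $\bigoplus_\alpha C(U_\alpha)\tw{\ord_\alpha\omega}$ has non-zero cohomology of weight zero both in degree $1$ and in degree $4$.
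}\end{ex}

\begin{nt}{\em
The assumption that $X$ is a complete intersection is used in an essential way in proposition \ref{stab}. If there are more equations than the codimension, then $df$ is not surjective, and the Gysin maps (\ref{gys}) need not be isomorphisms. We do not know what should replace them for a general Calabi--Yau variety.
}\end{nt}

\begin{thebibliography}{99}

\bibitem{AK} S.~Arkhipov, M.~Kapranov, {\em Toric arc schemes and quantum cohomology of toric varieties}, Math. Ann. 335 (2006).

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, {\em N\'eron models}, Springer, 1990.

\bibitem{BFLN} N.~Budur, J.~Fern\'andez de Bobadilla, Q.~T.~L\^e, H.~D.~Nguyen, {\em Cohomology of contact loci}, J. Differential Geom. 120 (2022).

\bibitem{CMI} {\em Categorical motivic integration}, preprint, arXiv:2612.26371.

\bibitem{CD1} D.-C.~Cisinski, F.~D\'eglise, {\em Triangulated categories of mixed motives}, Springer, 2019.

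\bibitem{CD2} D.-C.~Cisinski, F.~D\'eglise, {\em Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem{DL} J.~Denef, F.~Loeser, {\em Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem{Dr} V.~Drinfeld, {\em Infinite-dimensional vector bundles in algebraic geometry (an introduction)}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006; arXiv:math/0309155.

\bibitem{ELM} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, {\em Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem{Gi} A.~Givental, {\em Homological geometry I. Projective hypersurfaces}, Selecta Math. 1 (1995).

\bibitem{Ir} H.~Iritani, {\em Quantum D-modules and equivariant Floer theory for free loop spaces}, Math. Z. 252 (2006).

\bibitem{Ka} M.~Kapranov, {\em Semiinfinite symmetric powers}, preprint, arXiv:math/0107089.

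\bibitem{LS} F.~Loeser, J.~Sebag, {\em Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. 119 (2003).

\bibitem{SV} A.~Stewart, V.~Vologodsky, {\em Motivic integral of K3 surfaces over a non-archimedean field}, Adv. Math. 228 (2011).

\end{thebibliography}

\end{document}
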